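\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\oh}{\tfrac12}
\newcommand{\pa}{\partial}
\newcommand{\Kr}{K_{\rm red}}
\newcommand{\Kb}{K_{\rm blue}}
\newcommand{\cCD}{\mathcal{CD}}
\newcommand{\cCS}{\mathcal{CS}}
\newcommand{\cSD}{\mathcal{SD}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the midsection theorem for\\[4pt]
3-dimensional causal triangulations}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} Durhuus and Jonsson showed that causal slices with the topology of $D^2\times[0,1]$ or $S^2\times[0,1]$ correspond bijectively, through their midsections, to coloured 2-dimensional cell complexes obeying a few conditions on monocoloured paths. We give a short proof which covers both topologies. The slice belonging to a cell complex $S$ is identified with $S\times[0,1]$ by cutting the two spaces into matching cones. The argument uses neither local constructions nor the Poincar\'e conjecture.

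\section{Introduction}

This paper concerns the encoding of 3-dimensional causal triangulations by 2-dimensional data. Such a triangulation is a stack of slices, and cutting a slice halfway between its two spatial boundaries produces a coloured surface made of triangles and quadrangles, called the midsection. Midsections were used in \cite{AJL,AJLV} for simulations and to relate the model to matrix integrals, and in \cite{DJ1} to bound the number of causal triangulations.

Durhuus and Jonsson \cite{DJ2} determined exactly which coloured discs and spheres are midsections. From a cell complex $S$ satisfying their conditions it is easy to write down a simplicial complex $K_S$, and the difficulty is to find its topology. For discs they rebuild $K_S$ by gluing tetrahedra along a local construction of $S$, exclude unwanted identifications at each step by a case analysis, and examine the boundary separately. Spheres are reduced to discs by cutting and regluing, after which the topology is recognised by means of the Poincar\'e conjecture. They remark that weaker tools should suffice for this last step.

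Here we prove both results by constructing a homeomorphism $K_S\to S\times[0,1]$ directly. The conditions on $S$ imply that a certain trivalent graph divides $S$ into discs, arcs and points. Above each of these pieces lies a block of $K_S$, which is a cone, and a prism in $S\times[0,1]$, which is also a cone. Matching the cones one at a time yields the topology of $K_S$ and the structure of its boundary at once, and it makes no difference whether $S$ is a disc or a sphere.

Several ingredients come from earlier work. The trivalent graphs appear in \cite{AJL,AJLV}, together with necessary conditions on them. The complex $K_S$ is that of \cite{DJ1,DJ2}, and parts (i)--(iii) of Lemma~\ref{necessary} condense arguments from those papers. Extending a homeomorphism over dual cells by coning is a classical method of piecewise linear topology, applied to mapping cylinders by Cohen \cite{Cohen} and Akin \cite{Akin}. Our contribution is to show that the conditions of \cite{DJ2} lead quickly to a situation where this method works. No result of these papers is assumed below. For a correspondence between slices and midsection data in a combinatorial setting without manifold structure, see \cite{Savoy}.

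Sec.~2 fixes the notation. In Sec.~3 we show that the conditions are necessary and state the main result, Theorem~\ref{thm1}, whose proof is completed in Sec.~4. The spherical case, Theorem~\ref{thm2}, follows in Sec.~5.

\section{Preliminaries and notation}

By a \emph{coloured complex} we mean a finite simplicial complex $K$ with red and blue vertices, in which every simplex is a face of a tetrahedron having vertices of both colours. A simplex is red or blue if all its vertices are, and otherwise it is two-coloured. The red and the blue simplices form subcomplexes $\Kr$ and $\Kb$. We identify a simplex with its vertex set and $K$ with its geometric realisation, whose points $x$ have barycentric coordinates $x_u$ indexed by the vertices. The \emph{height} $h(x)$ is the sum of the red coordinates, so that $\Kr=h^{-1}(1)$ and $\Kb=h^{-1}(0)$.

\begin{definition}
A coloured complex $K$ is a \emph{causal disc-slice} if it is homeomorphic to the 3-ball and $\Kr$ and $\Kb$ are discs contained in $\pa K$. It is a \emph{causal sphere-slice} if it is homeomorphic to $S^2\times[0,1]$, with $\Kr$ contained in one boundary component and $\Kb$ in the other. We write $\cCD$ and $\cCS$ for the two sets of slices.
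\end{definition}

In a sphere-slice each boundary component has vertices of one colour only, so $\Kr$ and $\Kb$ are equal to the two components.

A \emph{coloured cell complex} is a finite 2-dimensional cell complex with red and blue edges, made up of red triangles, blue triangles, and quadrangles whose edges alternate in colour. As usual for cell complexes \cite{RS}, cells are embedded and are determined by their vertices. An edge path is red if all its edges are red. Two red edges $e,f$ are connected by a \emph{red path of quadrangles} if there is a sequence $e=e_0,e_1,\dots,e_k=f$ in which any two consecutive terms are the two red edges of a quadrangle. The maximal red paths in the boundary of a disc are its \emph{red arcs}. The same terms are used for blue. Complexes of both kinds are considered up to isomorphisms preserving the colours.

Surfaces are compact and may have boundary. Besides elementary plane topology we use three textbook facts, see \cite{Moise,RS}.
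\begin{itemize}
\item A simply connected surface is a disc or a sphere.
\item In a triangulated 3-manifold the link of a vertex is a disc or a sphere, the link of a boundary edge is a path, and the link of an interior edge is a cycle.
\item Deleting part of the boundary of a compact manifold does not change its homotopy type, as one sees by pushing inwards along a collar.
\end{itemize}

\section{Disc-slices and midsections}

The \emph{midsection} of a coloured complex $K$ is $S_K=h^{-1}(\oh)$. A two-coloured simplex with red part $\sigma$ and blue part $\tau$ meets it in the cell
$$
\sigma\times\tau=\{\oh(y+z):\ y\in\sigma,\ z\in\tau\},
$$
which is said to lie \emph{over} $\sigma$. An edge $\sigma\times\tau$ is coloured red if $\sigma$ is an edge and blue if $\tau$ is an edge. This makes $S_K$ a coloured cell complex with one 2-cell for each tetrahedron.

Suppose that $S=S_K$ is a surface. We divide it according to which red coordinates are largest. For a non-empty set $\sigma$ of red vertices let
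$$
N_\sigma=\{x\in S:\ x_v\ge x_u\ \text{for all $v\in\sigma$ and all red $u$}\},
\qquad
\dot N_\sigma=\bigcup_{\sigma'\supsetneq\sigma}N_{\sigma'}\,.
$$
The set $N_\sigma$ is non-empty exactly when $\sigma$ is a simplex. We call the sets $N_v$ \emph{regions}, and the union $G$ of the sets $N_{vw}$ the \emph{red graph}.

This graph is easy to draw. In each quadrangle it joins the midpoints of the two red edges. In each red triangle it joins the centre, which we call a \emph{node}, to the midpoints of the three edges. It avoids all vertices, blue edges and blue triangles of $S$. Since an edge of $S$ belongs to two 2-cells, or to one if it is in $\pa S$, we can read off the following.
\begin{itemize}
\item[(a)] $N_{uvw}$ consists of the centres of the red triangles over $(uvw)$.
\item[(b)] $N_{vw}$ has one segment in each 2-cell with an edge over $(vw)$, and is a disjoint union of arcs and circles. Its endpoints are its points on $\pa S$ and its nodes, and the latter form $\dot N_{vw}$. It is connected if any two edges over $(vw)$ are connected by a red path of quadrangles.
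\item[(c)] $N_v\setminus G$ is open in $S$. A small neighbourhood of a point of $G$ is cut by $G$ into two or three sectors, which belong to different regions. Hence $N_v$ is a surface, and its boundary is the union of $\dot N_v=N_v\cap G$ and $N_v\cap\pa S$.
\end{itemize}

The conditions found in \cite{DJ2} are the following.

\begin{definition}
The set $\cSD$ consists of the coloured cell complexes $S$ which are homeomorphic to a disc, contain a triangle of each colour, and have the following properties, as well as those obtained by interchanging the colours.
\begin{itemize}
\item[$(\alpha)$] Two vertices connected both by a red path and by a blue path are equal.
\item[$(\beta_1)$] All 2-cells enclosed by a simple closed blue path are blue triangles.
\item[$(\beta_2)$] If a blue path connects two vertices on different red arcs of $\pa S$, then these vertices are the ends of a blue arc.
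\item[$(\gamma)$] If $\langle ac\rangle$ and $\langle a'c'\rangle$ are disjoint red edges, and blue paths connect $a$ to $a'$ and $c$ to $c'$, then the two edges are connected by a red path of quadrangles.
\end{itemize}
\end{definition}

Let $S$ be any coloured cell complex satisfying $(\alpha)$. For a vertex $a$, let $r_a$ be its equivalence class under connection by blue paths and $b_a$ its class under connection by red paths. We regard the $r_a$ as red vertices and the $b_a$ as blue vertices. For a 2-cell $F$, let $r_F$ and $b_F$ be the sets of these classes as $a$ runs through the vertices of $F$. We define $K_S$ to be the simplicial complex formed by the sets $r_F\cup b_F$ and their subsets.

\begin{lemma}\label{inverse}
If $S$ satisfies $(\alpha)$, then $K_S$ is a coloured complex with midsection $S$.
\end{lemma}

\begin{proof}
Condition $(\alpha)$ says that the map $a\mapsto(r_a,b_a)$ is injective. In particular, the ends of a red edge have different classes $r_a$, and the ends of a blue edge have different classes $b_a$. For each of the three kinds of 2-cell it follows that $r_F\cup b_F$ is a two-coloured tetrahedron, and that the map carries $F$, with its coloured edges, isomorphically onto $r_F\times b_F$. Every 2-cell of the midsection is obtained in this way. Since the map is injective and cells are determined by their vertices, it is an isomorphism.
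\end{proof}

\begin{lemma}\label{necessary}
Let $K$ be a causal disc-slice or sphere-slice and let $S=S_K$. Then
\begin{itemize}
\item[(i)] $S$ is a disc or a sphere, respectively;
\item[(ii)] $S$ satisfies $(\alpha)$, and $K_S$ is isomorphic to $K$;
\item[(iii)] $S$ satisfies $(\gamma)$;
\item[(iv)] the red graph $G$ is connected, and for a disc-slice it meets $\pa S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The 2-cells around a vertex of $S$ are arranged like the tetrahedra around the corresponding edge of $K$, in a single cycle or fan. So $S$ is a surface. Rescaling the red and the blue coordinates gives a homeomorphism from $K\setminus(\Kr\cup\Kb)$ onto $S\times(0,1)$. As $\Kr\cup\Kb\subset\pa K$, the surface $S$ is homotopy equivalent to $K$, and (i) follows.

(ii) Vertices connected by a blue path lie over the same red vertex. Conversely, fix a red vertex $v$. Within one tetrahedron, the vertices of $S$ over $v$ are pairwise joined by blue edges. Since the link of $v$ is a connected surface, any two tetrahedra containing $v$ are joined by a chain of tetrahedra in which neighbours share a triangle containing $v$. Such a triangle is interior, hence two-coloured, and so it contains a vertex of $S$ over $v$. The vertices over $v$ therefore form exactly one class $r_a$. Together with the same argument for blue, this identifies the vertices of $K$ with the classes in such a way that $a=r_a\times b_a$. Both claims follow.

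(iii) Two red edges as in $(\gamma)$ lie over the same edge $(vw)$, so they have the form $(vw)\times p$ and $(vw)\times q$. The link of the boundary edge $(vw)$ is a path containing $p$ and $q$. An inner vertex of this path spans an interior triangle with $(vw)$ and is therefore blue. Hence the edges $\tau$ of the link between $p$ and $q$ are blue, and the quadrangles $(vw)\times\tau$ form the required path.

(iv) By the preceding paragraph and (b), every $N_{vw}$ is connected. The sets belonging to the three edges of a red triangle of $K$ have a node in common. Since $\Kr$ is a connected surface, $G$ is connected. If $\Kr$ is a disc and $(vw)$ is one of its boundary edges, the link of $(vw)$ in $K$ has only one red vertex. One end $p$ of the link is then blue, and $(vw)\times p$ is a red edge of $\pa S$, whose midpoint is in $G$.
\end{proof}

\begin{lemma}\label{beta}
The midsection $S$ of a causal disc-slice $K$ belongs to $\cSD$.
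\end{lemma}

\begin{proof}
There is a red triangle of $S$ over every triangle of $\Kr$. By Lemma~\ref{necessary} and the symmetry between the colours, it remains to check $(\beta_1)$ and $(\beta_2)$ for blue paths. Such paths are disjoint from $G$.

Being connected and meeting $\pa S$, the graph $G$ lies outside every simple closed blue path. The only 2-cells which avoid $G$ are the blue triangles, so $(\beta_1)$ holds.

Let a blue path connect vertices $a,a'$ on different red arcs. These vertices divide $\pa S$ into two parts. If both parts contained a red edge, a path in $G$ between the midpoints of these edges would have to meet the blue path. Hence one part is blue. It is a whole blue arc because $a$ and $a'$ lie on red arcs, so $(\beta_2)$ holds.
\end{proof}

We can now state the main result of \cite{DJ2}.

\begin{theorem}\label{thm1}
The map $K\mapsto S_K$ is a bijection from $\cCD$ onto $\cSD$, with inverse $S\mapsto K_S$.
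\end{theorem}

\section{Proof of the main result}

In view of Lemmas \ref{inverse}--\ref{beta} we only have to show that $K=K_S$ is a causal disc-slice for every $S\in\cSD$. We identify $S$ with the midsection of $K$ by Lemma~\ref{inverse}, so that two vertices of $S$ lie over the same red vertex exactly when a blue path connects them. Since $S$ contains a red triangle, $G$ has a node, and by $(\beta_1)$ there is a red edge in $\pa S$. We first determine the sets $N_\sigma$ and then use them to map $K$ onto $S\times[0,1]$.

\begin{lemma}\label{regions}
Every region $N_v$ is a disc, and $\dot N_v$ is either its whole boundary or an arc in its boundary.
\end{lemma}

\begin{proof}
Let $C_v$ be the union of the cells over $v$. It consists of the vertices in the class $v$ and all blue edges and blue triangles incident on them, and it is connected. By $(\beta_1)$ every simple closed edge path in $C_v$ bounds a disc in $C_v$, so $C_v$ is simply connected. Write a point of $N_v$ as $\oh(y+z)$ with $y\in\Kr$ and $z\in\Kb$, and move it along a straight line to $\oh(v+z)$. This is a deformation retraction of $N_v$ onto $C_v$, so the surface $N_v$ is simply connected. It meets $G$, for otherwise it would be an open and closed proper subset of $S$. Thus it has non-empty boundary and is a disc.

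The midpoints of the red boundary edges cut $\pa S$ into closed segments. Each segment lies in one region, adjacent segments lie in different regions, and $N_v\cap\pa S$ is a union of segments. Suppose it contains two of them, and choose in each an endpoint of a red boundary edge. These two vertices are distinct and are connected by a blue path. By $(\alpha)$ they lie on different red arcs, so by $(\beta_2)$ they are the ends of a blue arc. But then they lie in the same segment, a contradiction. Hence $N_v\cap\pa S$ is either empty or a single segment, which meets $G$ only in its two ends. The claim about $\dot N_v$ now follows from (c).
\end{proof}

\begin{lemma}\label{arcs}
For every red edge $(vw)$ of $K$ the set $N_{vw}$ is an arc, and $\dot N_{vw}$ consists of one or both of its ends. For every red triangle $(uvw)$ of $K$ the set $N_{uvw}$ is a single point.
\end{lemma}

\begin{proof}
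By Lemma~\ref{regions} each region meets exactly one component of $G$. Regions meeting different components are disjoint, because two regions can intersect only in $G$. Since the finitely many regions are closed and cover the connected surface $S$, it follows that $G$ is connected.

Two different edges $(vw)\times p$ and $(vw)\times q$ satisfy the hypothesis of $(\gamma)$, so $N_{vw}$ is connected by (b). If it contained no node it would be a component of $G$, hence all of $G$, whereas $G$ has a node. The first claim now follows from (b).

Suppose $N_{uvw}$ contains two nodes. They are then the two ends of each of the arcs $N_{uv}$, $N_{vw}$ and $N_{uw}$. These three arcs form a component of $G$, hence all of $G$. Consequently $S$ has exactly two red triangles and no red boundary edge. This is impossible, since $\pa S$ contains a red edge.
\end{proof}

These two lemmas contain all the information about $S$ that is needed for the next one, whose proof we give at the end of the section.

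\begin{lemma}\label{product}
There is a homeomorphism $f:h^{-1}[\oh,1]\to S\times[\oh,1]$ such that $f(x)=(x,\oh)$ for $x\in S$ and $f(\Kr)=S\times\{1\}$.
\end{lemma}

Interchanging the colours, we obtain a similar homeomorphism $h^{-1}[0,\oh]\to S\times[0,\oh]$ which takes $\Kb$ onto $S\times\{0\}$. The two maps agree on $S$, and together they give a homeomorphism of triples
\begin{equation}\label{triple}
(K,\ \Kr,\ \Kb)\ \cong\ (S\times[0,1],\ S\times\{1\},\ S\times\{0\}).
\end{equation}
As $S$ is a disc, $K$ is a 3-ball and $\Kr$ and $\Kb$ are discs in its boundary. This proves Theorem~\ref{thm1}.\hfill$\Box$

\medskip
\begin{proof}[Proof of Lemma \ref{product}]
Recall that a set is a \emph{cone} with apex $c$ and compact base $B\not\ni c$ if it is the union of the segments from $c$ to the points of $B$, and these segments meet only in $c$. A homeomorphism between the bases of two cones extends, linearly along the segments, to a homeomorphism of the cones.

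A convex polytope of positive dimension, given by linear equations and inequalities, is a cone with any of its points $c$ as apex. The base is the set where at least one of the inequalities that are strict at $c$ becomes an equality. Indeed, on a ray from $c$ into the polytope this happens exactly at the last point belonging to the polytope.

For a non-empty set $\sigma$ of red vertices define
\begin{align*}
M_\sigma&=\{x\in K:\ h(x)\ge\oh,\ \ x_v\ge x_u\ \text{for all $v\in\sigma$ and all red $u$}\},\\
P_\sigma&=N_\sigma\times[\oh,1].
\end{align*}
These sets are empty unless $\sigma$ is a simplex. They cover $h^{-1}[\oh,1]$ and $S\times[\oh,1]$, respectively, and
\begin{equation}\label{meet}
M_\sigma\cap S=N_\sigma,\qquad
M_\sigma\cap M_{\sigma'}=M_{\sigma\cup\sigma'},\qquad
P_\sigma\cap P_{\sigma'}=P_{\sigma\cup\sigma'}.
\end{equation}
By the height of a point in $S\times[\oh,1]$ we mean its second coordinate. We claim that, for every red simplex $\sigma$, the sets $M_\sigma$ and $P_\sigma$ are cones with apex at height 1 and with bases
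\begin{equation}\label{bases}
N_\sigma\cup\bigcup_{\sigma'\supsetneq\sigma}M_{\sigma'}
\qquad\text{and}\qquad
\bigl(N_\sigma\times\{\oh\}\bigr)\cup\bigcup_{\sigma'\supsetneq\sigma}P_{\sigma'}\,,
\end{equation}
respectively, where for $P_\sigma$ we use a suitable parametrisation of the factor $N_\sigma$.

The set $M_\sigma$ is the union of the convex polytopes $M_\sigma\cap t$, where $t$ runs through the tetrahedra containing $\sigma$. In the affine span of $t$, this polytope is given by the equality of all $x_v$ with $v\in\sigma$, by $x_u\ge0$ for $u\notin\sigma$, and by
$$
h(x)\ge\oh,\qquad x_v\ge x_u\quad(v\in\sigma,\ \ u\notin\sigma\ \text{red}).
$$
(These conditions already force $x_v>0$ for $v\in\sigma$.) At the barycentre of $\sigma$ precisely the displayed inequalities are strict. Taking the barycentre as the common apex proves the claim for $M_\sigma$.

By Lemmas \ref{regions} and \ref{arcs} we can identify $N_\sigma$ homeomorphically with a triangle, a segment or a point, in such a way that $\dot N_\sigma$ is either the whole boundary (empty for a point) or a single facet. Let $c$ be the barycentre in the first case and the vertex opposite to that facet in the second. In both cases $\dot N_\sigma$ is the union of the facets not containing $c$. Now $P_\sigma$ is a convex prism, and the union of its facets not containing $(c,1)$ is $(N_\sigma\times\{\oh\})\cup(\dot N_\sigma\times[\oh,1])$. This proves the claim for $P_\sigma$.

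Start with $f(x)=(x,\oh)$ on $S$ and treat the red simplices one at a time, in order of decreasing dimension. We keep $f$ a homeomorphism onto its image, which maps $M_{\sigma'}$ onto $P_{\sigma'}$ for each $\sigma'$ already treated, and such that $f(x)$ has height 1 exactly when $x$ has. When we reach $\sigma$, all simplices properly containing it have been treated, and none of its faces has. By \eqref{meet}, the cone $M_\sigma$ meets the current domain of $f$ exactly in its base, and $P_\sigma$ meets the current image exactly in its base. By \eqref{bases}, $f$ maps the first base onto the second. Extending along segments therefore gives a continuous bijection, hence a homeomorphism, between the enlarged compact sets. In either cone the points of height 1 are the apex and the points on segments ending at base points of height 1, so the condition on heights is preserved. When all red simplices have been treated, $f$ is the required map.
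\end{proof}

\section{Sphere-slices}

On the sphere, $(\beta_1)$ and $(\beta_2)$ are replaced by a single condition, again required for both colours.
\begin{itemize}
\item[$(\beta)$] One of the two discs bounded by a simple closed blue path consists of blue triangles.
\end{itemize}

\begin{definition}
The set $\cS$ consists of the coloured cell complexes which are homeomorphic to the 2-sphere, contain at least four red and four blue triangles, and satisfy $(\alpha)$, $(\beta)$ and $(\gamma)$.
\end{definition}

The second theorem of \cite{DJ2} now needs no further construction.

\begin{theorem}\label{thm2}
The map $K\mapsto S_K$ is a bijection from $\cCS$ onto $\cS$, with inverse $S\mapsto K_S$.
\end{theorem}

\begin{proof}
Let $K\in\cCS$. By Lemma~\ref{necessary} its midsection $S$ is a sphere satisfying $(\alpha)$ and $(\gamma)$, and $K_S$ is isomorphic to $K$. The triangulated sphere $\Kr$ has at least four triangles, and over each of them lies a red triangle of $S$. The connected graph $G$ lies on one side of any simple closed blue path, so the other side consists of blue triangles. The same holds with the colours interchanged, and hence $S\in\cS$.

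Conversely, let $S\in\cS$. By Lemma~\ref{inverse} it is the midsection of $K=K_S$. The first paragraph of the proof of Lemma~\ref{regions}, with $(\beta)$ in place of $(\beta_1)$, shows that each $N_v$ is a disc, and $\dot N_v$ is its whole boundary because $\pa S$ is empty. The proof of Lemma~\ref{arcs} changes only in its last sentence: the contradiction is now that $S$ has more than two red triangles. Thus Lemma~\ref{product} and \eqref{triple} hold, and $K$ is a causal sphere-slice.
\end{proof}

\section{Discussion}

In this proof each condition has a definite task. Condition $(\alpha)$ makes $S$ the midsection of a simplicial complex. Condition $(\beta_1)$, or $(\beta)$, makes the regions discs, and $(\beta_2)$ ensures that a region meets $\pa S$ in at most one segment. Condition $(\gamma)$ makes the intersection of two regions connected. The last statement of Lemma~\ref{arcs} is the auxiliary condition $(\delta)$ of \cite{DJ2}, and the three arcs in its proof run along the three paths of quadrangles considered there.

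The proof also gives another description of the two classes. In Lemma~\ref{beta} we derived $(\beta_1)$ and $(\beta_2)$ solely from the fact that $G$ is connected and meets $\pa S$, and in Sec.~4 we obtained the converse. In the definition of $\cSD$ these two conditions may therefore be replaced by the requirement that the red graph and its blue counterpart both be connected and meet the boundary. Likewise, in the definition of $\cS$, condition $(\beta)$ may be replaced by the connectedness of the two graphs. This is the first of the constraints listed in \cite{AJLV} for the graphs of a closely related model.

Finally, the proof of Lemma~\ref{product} makes no use of the topology of $S$. Hence \eqref{triple} holds for a midsection of any genus and with any number of boundary components, provided the conclusions of Lemmas \ref{regions} and \ref{arcs} hold for both colours.

\end{document}
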